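# Width of the Bose glass between the Mott insulator and the superfluid in weakly disordered boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boson Hubbard model with weak site disorder of bound $\Delta$ stays insulating at zero temperature almost up to the Mott boundary of the pure model. In two dimensions there is no superfluidity until the chemical potential comes within order $\Delta^2\ln^8(1/\Delta)$ of that boundary, whereas rare regions destroy the Mott insulator already at distance $\Delta$. For uniform disorder, a Bose glass of width at least $\Delta-o(\Delta)$ therefore intervenes. We obtain corresponding bounds in every dimension and at every hopping strength below the tip of a pure Mott lobe. The proof combines switching of world lines with an infrared bound that does not use reflection positivity.

---

Repulsive bosons in a random medium, such as helium in porous glass or atoms in a speckled optical lattice, can insulate in two ways. The Mott insulator (MI) is commensurate and gapped, while the Bose glass (BG) is incommensurate and gapless. Fisher et al. [1] argued that the BG should separate the MI from the superfluid (SF). Simulations then reported a direct MI-SF transition at the tip of a Mott lobe [2], and Park et al. [3] reported one away from the tip at weak disorder.

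Later work turned against this scenario. Rare regions destroy the MI at distance $\Delta$ from the pure boundary [1,4,5], and Weichman [5] argued by analogy with Anderson localization that the doped bosons do not flow. The theorem of inclusions of Pollet et al. [6,7] excludes a direct transition, assuming that the critical surface depends continuously and nontrivially on the disorder distribution. These arguments give no lower bound on the width of the glass. Rigorous results include Mott lobes at small hopping [8] and localization of the one-dimensional Tonks-Girardeau gas [9].

Here we prove such a bound. At weak disorder the glass fills all but a vanishing fraction of the strip between the rare-region line and the pure boundary. No expansion in the hopping is used.

The model is
$$H=\tfrac12\sum_x n_x^2-\sum_x(\mu+v_x)n_x-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)\tag{1}$$
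on a periodic lattice of $V=L^d$ sites, with the repulsion as energy unit. Distances are in the maximum norm. We take $v_x=\Delta\omega_x$, where the $\omega_x\in[-1,1]$ are independent and identically distributed with mean zero. Their support has end points $\omega_-<0<\omega_+$. The disorder is *regular* if it has a density of bounded variation, as uniform disorder does.

Zero-temperature quantities are limits $\beta\to\infty$ at fixed $L$. The stiffness is $\rho_s=\lim L^{2-d}\langle\mathcal W^2\rangle/\beta$, with $\mathcal W$ the winding number along one axis. A *crossing* is a value of $\mu$ at which the ground-state particle number $N$ jumps. Elsewhere the ground state is unique, by the Perron-Frobenius theorem. The charge gap $\gamma$ is the least energy needed to add or remove one boson. It is at least the distance to the nearest crossing.

Fix an integer $n_0\ge1$. Let $(\mu_-^L,\mu_+^L)$ be the interval on which the pure model has $N=n_0V$, and put $\mu_-=\limsup\mu_-^L$ and $\mu_+=\liminf\mu_+^L$. We assume that $t$ lies below the tip of the lobe, meaning $\mu_-<\mu_+$. Fix $A$ with $1/A\le t\le A$ and $|\mu_\pm|\le A$. Constants $c,C$ depend only on $d$, $A$ and the law of $\omega_x$. Define $g=\min(1,\mu_+-\mu_-)$ and
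$$\lambda=g^{-2}\ln(1/\Delta),\qquad \delta=\Delta^{\alpha}\lambda^{d+6},\qquad \alpha=\begin{cases}4/3,&d=1,\\ 2,&d\ge2.\end{cases}\tag{2}$$

**Theorem.** *For every $p>0$ there is $\Delta_0>0$, depending only on $p$, $d$, $A$ and the law of $\omega_x$, with the following property. Let $\Delta<\Delta_0$ and $\delta\le\Delta$. For regular disorder, (i)–(iii) hold for all $\mu\in I=[\mu_-+\delta,\mu_+-\delta]$. For arbitrary disorder they hold outside a subset of $I$ of measure at most $e^{-1/\Delta}$.*

*(i) Put $\kappa=cg\delta$. On any lattice, if $|x-y|\ge\Delta^{-10}$ and $L\ge3\Delta^{-10}$ respectively,*
$$\Pr\big(\langle b_x^\dagger b_y\rangle>e^{-\kappa|x-y|}\big)\le|x-y|^{-p},\qquad \Pr\big(\rho_s>e^{-\kappa L}\big)\le L^{-p}.$$

*(ii) The density $n(\mu)=\lim_L\mathbb E\langle n_x\rangle$ exists, and $|n(\mu)-n_0|\le\Delta^p$. Nevertheless $n(\mu)>n_0$ if $\mu>\mu_+-\omega_+\Delta$, and $n(\mu)<n_0$ if $\mu<\mu_--\omega_-\Delta$.*

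*(iii) If $\mu_+-\mu$ or $\mu_--\mu$ lies in the support of $v_x$, the charge gap tends to zero in probability as $L\to\infty$. If such a point lies strictly between two nonexceptional values $\mu_1<\mu_2$ in $I$, then $n(\mu_1)<n(\mu_2)$.*

For uniform disorder, the whole interval $\mu_+-\Delta<\mu\le\mu_+-\delta$ is thus gapless and not superfluid, and its density is strictly increasing. The same holds at the lower edge. In two dimensions the width of this glass is
$$\Delta-\Delta^2g^{-16}\ln^8(1/\Delta),$$
which is $\Delta-o(\Delta)$ whenever $g\ge\Delta^{1/17}$.

We begin the proof with some elementary bounds. Put
$$G_{xy}(\tau)=\langle T\,b_y(\tau)b_x^\dagger(0)\rangle,\qquad \bar G_{xy}=\sup_\tau G_{xy}(\tau),\qquad \chi_{xy}=\int_{-\beta/2}^{\beta/2}G_{xy}(\tau)\,d\tau .$$
These matrices are symmetric with nonnegative entries, and $\chi$ is positive semidefinite. Write $\|\chi\|$ for its largest row sum and $\|\chi\|_2$ for its operator norm. The two agree in the pure model.

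In a ground state $\langle b_x^\dagger[H,b_x]\rangle\ge0$. At the site of largest density this gives $\langle n_x\rangle\le C$, and hence $\bar G\le C$. If $B$ is a normalized linear combination of the $b_x$, a direct computation then gives $\langle[B,[H,B^\dagger]]\rangle\le C$. By the spectral decomposition,
$$G_{xy}(\tau)\le Ce^{-\gamma|\tau|},\qquad \langle BB^\dagger\rangle,\ \langle B^\dagger B\rangle\le C/\gamma,\qquad \|\chi\|_2\le C/\gamma^2.\tag{3}$$

Next we write the partition function as a permanent. Matching representations of quantum spin models appear in Refs. [10,11]. To treat soft-core bosons, divide time into steps $\epsilon=1/M$ and give each space-time point $M$ slots, each holding at most one boson. Index a matrix $P$ by the slots. Put $P_{ii}=1$, and for $i$ at $(x,\tau)$ and $j$ at $(y,\tau+\epsilon)$ put
$$P_{ij}=M^{-1}e^{\epsilon(\mu-1/2+v_x)}\big(\delta_{xy}+\epsilon t\,1_{x\sim y}\big).\tag{4}$$
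All other entries vanish.

A term of $\operatorname{per}P$ is a matching of rows to columns, that is, a family of disjoint world lines. There are $M^n\prod_{k<n}(1-\epsilon k)$ ways to put $n$ bosons into the slots of one point. Summing over slots therefore gives the trace of the $\beta M$-th power of a transfer matrix, which equals $1-\epsilon H+O(\epsilon^2)$ in each $N$-particle sector. Its norm there is at most $e^{-\epsilon(N^2/2V-CN)}$. Hence $\operatorname{per}P\to\operatorname{Tr}e^{-\beta H}$, and correlation functions converge as well.

Let $R(i,j)$ be the permanent with column $i$ (a source) and row $j$ (a sink) deleted, divided by $\operatorname{per}P$. We use the same notation for sets of columns and rows. The same count shows that $MR(i,j)$ tends to $G$ for $i\ne j$. The terms with $i=j$ contribute nothing to the limits below, and we absorb the factor $1/M$ into the weight of the source. All inequalities are proved for permanents. We then let $\epsilon\to0$, and afterwards $\beta\to\infty$, on a fixed finite lattice.

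The overlay of two matchings $m,m'$ consists of doubled edges, cycles, and paths that end at deleted rows or columns. *Switching* a component exchanges its edges between $m$ and $m'$. This is an involution and preserves the product of the weights. It gives
$$R(\mathcal I,\mathcal J)\le\operatorname{per}\big[R(i,j)\big]_{i\in\mathcal I,\,j\in\mathcal J},\tag{5}$$
$$\big|R(\{i,i'\},\{j,j'\})-R(i,j)R(i',j')\big|\le R(i,j')R(i',j).\tag{6}$$
Inequality (5) is Theorem 3.3 of Ref. [12]. To prove it, overlay with a perfect matching, switch the path from one source, and use induction. For (6), the four ends can be paired in three ways, and each of the three terms is the sum of two of the three pairing weights.

Write $f^-$ and $f^+$ for the row and column of an edge $f$. By (6), the covariance of the indicators of distinct edges $f,f'$ is at most $P_fP_{f'}R(f^+,f'^-)R(f'^+,f^-)$ in absolute value.

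Now let $m$ have source $i$ and sink $j$, and let $m'$ be perfect. Their overlay has one *open path*, from $i$ to $j$. Orient the edges of $m$ from row to column and those of $m'$ from column to row. Let $W$ denote total weight divided by $(\operatorname{per}P)^2$. Then
$$W(f\text{ is on the open path})\le2P_fR(i,f^-)R(f^+,j),\tag{7}$$
$$W(\text{a component passes }f,\text{ then }f')\le4P_fP_{f'}R(f^+,f'^-)\,R(\{i,f'^+\},\{j,f^-\}).\tag{8}$$
For (7), delete $f$ and switch the part of the path before it. For (8), delete both edges and switch the part between them. The factors 2 and 4 count which matchings contained the deleted edges.

Draw $m$ and $m'$ from different matrices $P$ and $P'$, and split each edge into a common part, of weight $\min(P_f,P'_f)$, and a remainder. If the open path uses only common edges, switch all of it. Otherwise cut it as in (7) at its first other edge. Thus $R\le R'+R'|P-P'|R$. For Hamiltonians with one-body matrices $h,h'$ the limit reads
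$$G_{xy}(\tau)\le G'_{xy}(\tau)+\sum_{u,w}\int ds\,G'_{xu}(s)\,|h_{uw}-h'_{uw}|\,G_{wy}(\tau-s).\tag{9}$$
This is a variant of the Simon-Lieb inequality that Heeney, Lis, Ryan and Ueltschi [11] proved by switching for dimers and the quantum XY model. It has three consequences. Rearrangements in them are made at finite $\beta$, where $\chi$ is finite, and we take $S\ge2$.

**(a) Stability.** If $\|\chi\|\le S$, a change of $v$ by at most $1/2S$ at each site leaves $\|\chi\|\le2S$. The covariance bound gives
$$\beta\operatorname{Var}N\le\sum_{x,y}\int G_{xy}(\tau)G_{yx}(-\tau)\,d\tau\le CV\|\chi\| ,$$
so a bound on $\chi$ as $\beta\to\infty$ excludes a crossing. Hence such a change preserves $N$, and $\gamma\ge1/2S$.

**(b) Decay.** Conjugate $P$ with $e^{\kappa'|\cdot-x|}$, as in Combes and Thomas [13]. This multiplies $G_{xy}$ by $e^{\kappa'|x-y|}$ and changes each hopping amplitude by at most $2t\kappa'$. If $\|\chi\|\le S$ and $\kappa'=c/S$, then (9) gives
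$$\sum_y\chi_{xy}e^{\kappa'|x-y|}\le2S,\qquad \bar G_{xy}\le Ce^{-\kappa'|x-y|}.$$
If only $\|\chi\|_2\le S$, it gives $\chi_{xy}\le2Se^{-\kappa'|x-y|}$.

**(c) Locality.** Let lattices $\Lambda,\Lambda'$ contain the same cube $Q$ of radius $r$ about $x$, with the same potential on $Q$. Adjoin to each, as a decoupled system, the part of the other outside $Q$. The Hamiltonians then differ only on bonds that leave $Q$ or wrap around it. Put
$$\eta=4dt\sum_{u\in\Lambda',\ |u-x|\ge r}\chi'_{xu}.\tag{10}$$
For $y\notin Q$, and $F=\chi$ or $\bar G$ on $\Lambda$, (9) gives
$$F_{xy}\le\eta\max_{|w-x|\le r+1}F_{wy},\qquad \big|\langle n_x\rangle-\langle n_x\rangle'\big|\le C\eta.\tag{11}$$
It also gives $\sum_y\chi_{xy}\le\|\chi'\|+\eta\|\chi\|$. Together with (b), this yields a *transfer principle*: if $\|\chi'\|\le S$ and every cube of radius $\lceil CS\ln S\rceil$ in $\Lambda$ occurs in $\Lambda'$, then $\|\chi\|\le2S$.

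We now turn to the pure model. Let $\mu_0=(\mu_-+\mu_+)/2$, and note that $\delta\le\Delta$ implies $\Delta\ll g^2$. On all sufficiently large lattices, (3) gives $\|\chi\|\le C/g^2$ at $\mu_0$. Moving $\mu$ to any point of $I$ leaves the ground state unchanged and lowers each one-particle excitation energy by at most a factor $Cg/\delta$. The transfer principle carries both bounds to the lattice $\Lambda_0$ of side $2r_0+1$, where $r_0=\lceil\Delta^{-5}\rceil$. On $\Lambda_0$, therefore,
$$\|\chi\|\le C/g^2\ \text{ at }\mu_0,\qquad \|\chi\|\le S:=C/(g\delta)\ \text{ on }I.\tag{12}$$
By (a) there is no crossing in $I$, and by (11) the particle number is $n_0V$.

Until Eq. (22) we work on $\Lambda_0$. Let $K$ be a large constant, fixed before $\Delta_0$, and put $\ell=2\lceil K\lambda\rceil$. Call a quantity *polynomial* if it is at most $\Delta^{-C}$, and *negligible* if it is at most $\Delta^{cK-C}$. Both $V$ and $S$ are polynomial.

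The main estimate for the pure model is the infrared bound
$$\hat\chi(k)\le C\ell^{d+2}/|k|^2,\qquad \mu\in I,\quad k\ne0.\tag{13}$$
We prove it for $\mu\ge\mu_0$. For $\mu<\mu_0$ the same argument applies to holes, with the order of times reversed.

Since $G(\tau)$ is $e^{(\mu-\mu_0)\tau}$ times its value at $\mu_0$, (3) and (b) give
$$G_{xy}(\tau)\le C\min\big(e^{-g|\tau|/4},\,e^{-cg^2|x-y|}\big)\qquad(\tau\le1).\tag{14}$$
Shift $H$ so that the ground state $\Omega$ has zero energy, and let $B_k^\dagger=V^{-1/2}\sum_xe^{ikx}b_x^\dagger$. The hole part of $\hat\chi(k)$ is at most $C/g^2$, so it suffices to bound $\chi^+=\langle B_kH^{-1}B_k^\dagger\rangle$. The vectors $\Phi_k=H^{-1}B_k^\dagger\Omega$ satisfy $|\Phi_k|\le\Phi_0$ in the occupation basis. Hence
$$\Theta(\sigma,\sigma')=\frac{|\Phi_k(\sigma)\Phi_k(\sigma')|-\operatorname{Re}\overline{\Phi_k(\sigma)}\Phi_k(\sigma')}{\Phi_0(\sigma)\Phi_0(\sigma')}\in[0,2].$$
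We extend $\Theta$ by zero to other particle numbers and compare its weight in two ensembles.

In the first ensemble $m'$ is perfect. The source of $m$ is summed over all sites and over times in $(-\beta/4,-\ell)$, and its sink over all sites and times in $(\ell,\beta/4)$, each with weight $V^{-1/2}d\tau$. Let $\sigma,\sigma'$ be the occupations of $m$ at times $-\ell$ and $\ell$. Since $e^{-2\ell H}\le1$,
$$W[\Theta]=\big\langle|\Phi_k|,e^{-2\ell H}|\Phi_k|\big\rangle-\big\langle\Phi_k,e^{-2\ell H}\Phi_k\big\rangle\le2\ell\langle\Phi_k,H\Phi_k\rangle=2\ell\chi^+.\tag{15}$$

For the second, choose a lattice direction $e$ and a set $X$ of at least $cV/\ell^d$ sites at mutual distance at least $\ell$. Let $\mathcal F$ be the set of edges from $x\in X$ to $x+e$ at times in $[0,\tau_0]$, where $\tau_0\le1/2$ is a small constant. For $f\in\mathcal F$, let $m$ have the same source as before and the sink $f^-$. Let $m'$ have the source $f^+$ and the same sink as before. Read $\sigma$ from $m$ and $\sigma'$ from $m'$, and call the weight $W_f$.

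We have $\langle\Omega,b_xe^{-sH}\Phi_k\rangle=V^{-1/2}e^{ikx}a(s)$, with $a(s)\ge0$ and, by (3), $a(s)\ge\chi^+-Cs/g$. Applying the triangle inequality to the first term of $\Theta$,
$$\sum_{f\in\mathcal F}P_fW_f[\Theta]\ge\frac{t|X|}{V}(1-\cos k_e)\int_0^{\tau_0}a(\ell+s)a(\ell-s)\,ds\ge\frac{c(1-\cos k_e)}{\ell^{d}}\Big(\chi^+-\frac{C\ell}{g}\Big)_+^2 .\tag{16}$$

To relate the ensembles we glue the two open paths, as in Ref. [14]. In the second ensemble, the path from the late sink ends at $f^+$ or at $f^-$, by parity. Switch that path. One matching now lacks both $f^-$ and $f^+$, and we insert $f$ into it. The result belongs to the first ensemble and has $f$ on its open path. For given $f$ the map is injective, and it multiplies weights by $P_f$.

Call an overlay of the first ensemble *bad* in any of the following cases:

1. A component meets one of the time slices $-\ell,-\ell/2,\ell/2,\ell$ and afterwards an earlier one.
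2. The open path contains edges of $\mathcal F$ on two different bonds.
3. Some bond carries more than $\ell$ edges of $\mathcal F$.

Suppose the image is not bad. Then the open path avoids the slice $\ell$ before $f$ and avoids the slice $-\ell$ after $f$, and no cycle meets both slices. Switch, in addition, every cycle that meets the slice $\ell$. The first matching now has the original $\sigma$ at time $-\ell$ and the original $\sigma'$ at time $\ell$, so $\Theta$ is preserved. The map is still injective for given $f$. The number $\mathcal N$ of edges of $\mathcal F$ on the open path is at most $\ell$. Therefore
$$\sum_{f\in\mathcal F}P_fW_f[\Theta]\le\ell\,W[\Theta]+2W[\mathcal N;\text{bad}].\tag{17}$$

In cases 1 and 2 we apply (8). Its first factor $R$ runs backward in time by at least $\ell/2-1$, or across a distance at least $\ell-1$ within unit time. It is negligible by (14). The other factor and the sums over positions are polynomial, by (5).

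For case 3, (5) bounds the weight with at least $j$ edges of $\mathcal F$ on a given bond, in either matching, by $(j+1)(Ct\tau_0)^j$ times a polynomial factor. Choose $\tau_0$ so that $Ct\tau_0\le1/2$. Then case 3 is negligible and $W[\mathcal N^2]$ is polynomial. By the Schwarz inequality the last term of (17) is at most 1 for large $K$.

Combining (15)–(17) gives $\chi^+\le C\ell^{d+2}/(1-\cos k_e)$ for every direction $e$, which proves (13). Summing the smaller of the bounds (12) and (13) over $k$, we obtain
$$\chi_{xx}\le D:=\begin{cases}C(S\ell^3)^{1/2},&d=1,\\ C\ell^{d+3},&d\ge2.\end{cases}\tag{18}$$
For small $\Delta$ we have $\ell\le D\le S$.

We next estimate the response to the potential at one site $z$, in an arbitrary disordered background. For a site $y$, let $\phi$ be either $S+\sum_x\chi_{yx}$ or $D+\chi_{yy}$, and put $\psi=\ln\phi$. Suppose that $|v|\le\Delta$, $N=n_0V$, $\|\chi\|\le4S$ and $\chi_{zz},\chi_{yz}\le6D$. We claim that
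$$|\partial_{v_z}\psi|\le C\chi_{yz},\qquad |\partial_{v_z}^2\psi|\le C\big(D\chi_{yz}+1/V\big).\tag{19}$$

Border $P$ with one new row and one new column. The new row carries a source at $(y,0)$, and the new column carries the sink summed as in $\phi$. The corner entry is $S$ or $D$. The bordered matrix $P^*$ satisfies $\operatorname{per}P^*/\operatorname{per}P\to\phi$.

Draw $m$ from $P^*$ and $m'$ independently from $P$. Let $n(s)$ and $n'(s)$ be their occupations of $z$ at time $s$, counted as off-diagonal edges leaving its slots. Then
$$\partial_{v_z}\psi=\int\langle n(s)-n'(s)\rangle\,ds,\qquad \partial_{v_z}^2\psi=\iint\Xi\,ds\,ds',$$
where $\Xi=\operatorname{Cov}(n(s),n(s'))-\operatorname{Cov}(n'(s),n'(s'))$.

Switching a cycle preserves $n+n'$ and reverses its contribution to $n-n'$. In averages against functions of $n+n'$, we may thus replace $n-n'$ by the contribution $J$ of the open path. Put $u(s)=G_{yz}(s)$ and $\Gamma(s)=G_{zz}(s)$. The factor $R$ from $z$ to the summed sink is $\sum_x\chi_{zx}$ or $\chi_{zy}$, so it is at most $6\phi$. Hence (7) gives $\langle|J(s)|\rangle\le Cu(s)$, which proves the first part of (19).

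For the second part, set
$$Y=\Gamma(s-s')u(s')+\Gamma(s'-s)u(s)+u(s)u(s').$$
By (5), the Green function of $P^*$ from $(z,s')$ to $(z,s)$ is at most $\Gamma(s-s')+Cu(s)$. The covariance bound, applied to $P^*$ and to $P$, gives
$$|\Xi|\le2\Gamma(s-s')\Gamma(s'-s)+CY.\tag{20}$$
On the other hand, with $Z=n+n'-2\langle n'\rangle$,
$$\Xi=\tfrac12\langle J(s)Z(s')+J(s')Z(s)\rangle-\langle J(s)\rangle\langle J(s')\rangle .$$
The cut used in (7) at time $s$ preserves $(n+n')(s')$. By (5), inserting an occupation at $(z,s')$ into either factor $R$ gives at most $CR$ plus the product of two Green functions through $(z,s')$. Thus $\langle|J(s)|(n+n')(s')\rangle\le C(u(s)+Y)$, and
$$|\Xi|\le C\big(u(s)+u(s')+Y\big).\tag{21}$$

The product $\Gamma(s)\Gamma(-s)$ does not depend on $\mu$ within the sector $N=n_0V$. At $\mu_0$ this sector contains the ground state, with gap at least $cg^2$, by (12) and (a). So the product is at most $Ce^{-cg^2|s|}$. Using the smaller of (20) and (21),
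$$\iint|\Xi|\le CD\chi_{yz}+Cg^{-2}\int u(s)\Big(1+\ln_+\frac1{u(s)}\Big)ds .$$
The region $u\ge\Delta^K$ contributes at most $C\ell\chi_{yz}$ to the last term. In the remaining region the integrand is at most $C\Delta^{K/4}u^{1/2}$. Since $u(s)\le Ce^{-|s|/8S}$ by (a) and (3), that contribution is negligible. This proves (19).

We can now turn on the disorder. Starting from $v=0$, assign the values $\Delta\omega_z$ one site at a time, in uniformly random order. Stop as soon as one of the $2V$ functions $\psi$ has risen by more than $\ln2$ from its initial value. Before stopping, $\|\chi\|\le3S$ and all entries of $\chi$ are at most $3D$.

Put $\theta=K\ln(1/\Delta)$. Equations (2), (12) and (18) give $\theta^2\Delta^2DS\le C_K\lambda^{-1/2}$, which tends to zero. Since $D\le S$, also $\theta\Delta D\to0$.

While $v_z$ varies in $[-\Delta,\Delta]$, (9) shows that the entries $\chi_{zy}$ at most double and that $\|\chi\|\le4S$. No crossing is met, so $N$ stays equal to $n_0V$ and (19) applies. The linear term of the increment $d\psi$ has mean zero, and $\theta|d\psi|\le1$. Conditionally on the past and on $z$,
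$$\mathbb E\,e^{\theta\,d\psi}\le1+C\theta^2\Delta^2\big(D\chi_{yz}+1/V\big).$$
Averaging $z$ over the $j$ remaining sites bounds this by $1+C\theta^2\Delta^2DS/j$. The product over all steps is at most $\exp(C\theta^2\Delta^2DS\ln V)\le2^{\theta/2}$, because $\ln V\le C\theta$. By Markov's inequality the process stops with probability at most $2V2^{-\theta/2}$. For any $q$ we can therefore choose $K$ so that, for each $\mu\in I$,
$$\Pr\big(\|\chi\|\le3S\text{ and }N=n_0V\text{ on }\Lambda_0\big)\ge1-r_0^{-q}.\tag{22}$$

Larger lattices do contain doped regions. We treat them by multiscale analysis [15], for which we need a Wegner-type estimate:
$$\Pr\big(\|\chi\|>e^{\sqrt L}\big)\le L^{-2q}\qquad(L\ge2r_0+1).\tag{23}$$
By (3), this event requires a crossing within $\zeta=CVe^{-\sqrt L}$ of $\mu$. Let $\pi(\mu)$ be the probability of such a crossing. Since $N\le CV$, there are at most $CV$ crossings in $[-A-2,A+2]$. The integral of $\pi$ over $[-A-1,A+1]$ is thus at most $CV\zeta$.

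For regular disorder, a shift of $\mu$ is a translation of the law of $v$, so $\pi$ has Lipschitz constant at most $CV/\Delta$. Hence $\pi^2\le CV^2\zeta/\Delta$, and (23) holds for every $\mu\in I$. For arbitrary disorder we remove the sets $\{\pi>L^{-2q}\}$ for all $L\ge2r_0+1$. Their total measure is less than $e^{-1/\Delta}$.

Let $r_{k+1}=\lceil r_k^{3/2}\rceil$. Call $x$ *good at scale $k$* if $\eta\le e^{-\kappa_kr_k}$ in (10), where $\Lambda'$ is the periodic closure of the cube of radius $r_k$ about $x$. We show that the probability $p_k$ of not being good is at most $r_k^{-q}$, provided $q>6d$. For $k=0$ this follows from (22) and (b), with $\kappa_0=c/S$.

Suppose that no two sites more than $2r_k$ apart both fail to be good, and let $|x-y|=\rho$. As long as the two arguments of $F$ are more than $2r_k$ apart, we can apply (11) at one of them. Each step reduces their distance by at most $r_k+1$. Hence
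$$F_{xy}\le(\max F)\exp\Big(-\kappa_kr_k\,\frac{\rho-2r_k}{r_k+1}\Big),\qquad F=\chi\text{ or }\bar G.\tag{24}$$
Apply this to $\chi$ on the lattice of radius $r_{k+1}$, and use (23). Its center is good with $\kappa_{k+1}=\kappa_k-Cr_k^{-1/2}$. Disjoint cubes are independent, so
$$p_{k+1}\le Cr_{k+1}^{2d}\,p_k^2+r_{k+1}^{-2q}\le r_{k+1}^{-q}.$$
Since $\kappa_0\ge c\Delta^2$ and $r_0^{-1/2}\le\Delta^{5/2}$, all the $\kappa_k$ exceed $\kappa_0/2$.

To prove (i), choose $k$ with $r_{k+1}\le\rho<r_{k+2}$. The iteration leading to (24) stays within distance $\rho$ of $x$ or $y$. Its hypothesis fails there with probability at most $C\rho^{2d}r_k^{-2q}$, which is below any prescribed power of $1/\rho$ for large $q$. Otherwise $\bar G_{xy}\le e^{-\kappa_0\rho/4}$.

The winding number has mean zero and equals the net number of hops through either of two planes $\lfloor L/2\rfloor$ apart. The covariance bound therefore gives $\rho_s\le CL^{2d}\max\bar G_{xy}\chi_{xy}$, where the maximum is over $|x-y|\ge L/2-2$. A union bound and (23) complete the proof of (i), with $\kappa=\kappa_0/16$.

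Let $\nu_k$ be the mean density on the lattice of radius $r_k$. By (11), $|\mathbb E\langle n_x\rangle-\nu_k|\le Cr_k^{-q}$ on every larger lattice. Thus $n(\mu)$ exists and
$$|n(\mu)-\nu_k|\le Cr_k^{-q}.\tag{25}$$
For $k=0$, this and (22) give $|n(\mu)-n_0|\le\Delta^p$.

The remaining claims follow from the rare-region argument of Refs. [1,4], which (c) makes precise. Let $a$ be in the support of $v_x$, and suppose that the charge gap at $\mu_+-a$ is at least some fixed $\gamma>0$. By (3) and (b), $\|\chi\|\le S'$ there, with $S'$ independent of $L$.

With probability tending to one, the lattice contains a cube of any prescribed radius on which $|v-a|\le1/2S'$. Set $v=a$ on that cube. By (a), $\|\chi\|\le2S'$ afterwards. By the transfer principle, all large pure lattices have $\|\chi\|\le4S'$ at $\mu_+$, and hence no crossing within $1/8S'$ of it. This contradicts the definition of $\mu_+$.

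So the gap at $\mu_+-a$ tends to zero in probability, and every neighborhood of that point contains a crossing with probability tending to one. The same holds at $\mu_--a$. Each crossing raises $N$ by at least one, whereas the error in (25) is $o(r_k^{-d})$. This proves (iii). Finally, by (a) all large samples have $N=n_0V$ at $\mu_0$. Taking $a=\omega_\pm\Delta$ gives the strict inequalities in (ii), and the theorem is proved.

We close with the meaning and limits of the result. For uniform disorder at any fixed distance from the tip, the MI and any SF are separated by at least $\Delta-o(\Delta)$ in chemical potential. The direct transition proposed in Ref. [3] therefore does not occur there in the weak disorder limit of Eq. (1). The theorem also suggests why the glass is easy to miss. Its excess density is smaller than every power of $\Delta$, and by (22) even a sample of radius $\Delta^{-5}$ is almost always exactly commensurate.

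Up to logarithms, $\delta$ has the order of the expected disorder-induced shift of a single-particle band edge. For one particle, localization in this Lifshitz regime was studied by Klopp [16] and, up to order $\Delta^2$ in three dimensions, by Elgart [17].

We have not proved that superfluidity sets in beyond the strip, so the width is bounded only from below. The condition $\delta\le\Delta$ leaves out a neighborhood of the tip, which shrinks as a power of $\Delta$ in the variable $g$. The constant $\Delta_0$ has not been evaluated. The proof concerns Eq. (1), not the phase-only and integer-current approximations simulated in Ref. [3].

In summary, weak bounded disorder moves the end of the Mott insulator inward by at least its bound, but it cannot move the onset of superfluidity inward by more than $\delta$. In two or more dimensions $\delta$ is of second order in $\Delta$, up to logarithms. For uniform disorder the interval between these two points is a Bose glass, at every hopping strength below the tip.

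---

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] J. Kisker and H. Rieger, Phys. Rev. B **55**, R11981 (1997).

[3] S. Y. Park, J.-W. Lee, M.-C. Cha, M. Y. Choi, B. J. Kim, and D. Kim, arXiv:cond-mat/9901116.

[4] J. K. Freericks and H. Monien, Phys. Rev. B **53**, 2691 (1996).

[5] P. B. Weichman, Mod. Phys. Lett. B **22**, 2623 (2008).

[6] L. Pollet, N. V. Prokof'ev, B. V. Svistunov, and M. Troyer, Phys. Rev. Lett. **103**, 140402 (2009).

[7] V. Gurarie, L. Pollet, N. V. Prokof'ev, B. V. Svistunov, and M. Troyer, Phys. Rev. B **80**, 214519 (2009).

[8] R. Fernández, J. Fröhlich, and D. Ueltschi, arXiv:math-ph/0509060.

[9] R. Seiringer and S. Warzel, arXiv:1512.05282.

[10] S. Bravyi and D. Gosset, Phys. Rev. Lett. **119**, 100503 (2017).

[11] L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.

[12] A. Laddha and M. R. Pittu, arXiv:2509.08121.

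[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] M. Jerrum, A. Sinclair, and E. Vigoda, J. ACM **51**, 671 (2004).

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989).

[16] F. Klopp, Ann. Henri Poincaré **3**, 711 (2002).

[17] A. Elgart, arXiv:0804.3347.
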